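\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{construction}{Construction}[section]

\DeclareMathOperator{\ex}{ex}
\newcommand{\taco}{\textsf{taco}}
\newcommand{\mariposa}{\textsf{mariposa}}
\newcommand{\bat}{\textsf{bat}}
\newcommand{\nested}{\textsf{nested}}
\newcommand{\crossing}{\textsf{crossing}}
\newcommand{\ears}{\textsf{ears}}
\newcommand{\swords}{\textsf{swords}}
\newcommand{\david}{\textsf{david}}

\begin{document}

\title{Pairs of triangles: from Tur\'an to Davenport and Schinzel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Two triangles inscribed in a convex polygon can lie in eight relative positions. Forbidding some of these gives 256 Tur\'an-type problems. Aronov, Dujmovi\'c, Morin, Ooms and da Silveira showed that eight of them are equivalent to tripod packing, and left a gap between $n$ and $n\log n$ in 114 others. We close all 114 gaps. The answer is $\Theta(n)$ in 110 cases, $\Theta(n\log n)$ in two, and $\Theta(n\alpha(n))$ in the last two, where $\alpha$ is the inverse Ackermann function.
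\end{abstract}

\section{Introduction}

Many extremal questions about convex polygons can be attacked using only the cyclic order of the vertices. One shows that the geometry excludes a small pattern, and then bounds the size of any structure without that pattern. F\"uredi's bound on unit distances in a convex polygon \cite{Furedi} is a well-known example. For graphs, this approach has grown into an extensive theory (see, e.g., \cite{BraKarVal, FurHaj, PacTar}).

For triangles, the theory is already rich when the excluded patterns have only two members. Two triangles on points in convex position form exactly one of eight \emph{configurations}, for which we use the names of \cite{ADMOS}.
\begin{itemize}
  \item If they share an edge, they form a \taco{} when they lie on the same side of it, and a \mariposa{} otherwise.
  \item If they share exactly one vertex, walk around the polygon from that vertex, writing $1$ or $2$ at each of the other four vertices according to its triangle. Up to exchanging the symbols, the result is $1122$ (\bat), $1221$ (\nested), or $1212$ (\crossing).
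  \item If they share no vertex, the first triangle cuts the boundary into three arcs. The vertices of the second occupy one of these arcs (\ears), two (\swords), or all three (\david).
\end{itemize}

\begin{problem}
  \label{prb:main}
  For a set $X$ of configurations, let $\ex(n,X)$ be the largest number of triangles on the vertices of a convex $n$-gon such that no two form a configuration in $X$. Find the order of magnitude of $\ex(n,X)$.
\end{problem}

Bra\ss, Rote and Swanepoel \cite{BraRotSwa} solved one case in order to count triangles of maximum area or perimeter, and Bra\ss{} \cite{Brass} began the general study. F\"uredi, Mubayi, O'Neill and Verstra\"ete \cite{FMOV} later obtained exact results for single configurations.

The closest work to ours is that of Aronov, Dujmovi\'c, Morin, Ooms and da Silveira \cite{ADMOS}, who considered all 256 sets $X$. Their Table~2 gives the order of magnitude for 134 sets, and it is always $1$, $n$, $n^2$ or $n^3$. Eight more sets are equivalent to Stein's tripod packing problem (see \cite{GowLon}). For each of the remaining 114 sets, the table gives a lower bound of $\Omega(n)$ and an upper bound of $O(n\log n)$. Each of these contains $\{\bat,\nested,\david\}$, or $\{\taco,\nested,\david\}$, or one of
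\begin{equation}
  \label{eq:list}
  \begin{gathered}
    \{\taco,\swords\},\quad \{\nested,\swords\},\quad \{\crossing,\swords\},\\
    \{\taco,\nested,\crossing\},\quad \{\nested,\crossing,\ears\},\quad \{\nested,\ears,\david\}.
  \end{gathered}
\end{equation}
(The table lists half as many sets, because forbidding \mariposa{} changes $\ex(n,X)$ by at most a factor of $8$.)

The logarithm in \cite{ADMOS} comes from repeatedly halving the polygon. We first show that it can usually be removed.

\begin{theorem}
  \label{thm:linear}
  If $X$ contains one of the sets in \eqref{eq:list}, or contains $\{\taco,\bat,\nested,\david\}$, then $\ex(n,X)=O(n)$.
\end{theorem}

Sets containing $\{\bat,\nested,\crossing\}$ were already known to have a linear bound, and are not among the 114. Theorem \ref{thm:linear} therefore leaves only two sets, each with or without \mariposa. For one of them, the logarithm is necessary.

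\begin{theorem}
  \label{thm:log}
  We have $\ex(n,\{\taco,\nested,\david\})=\Theta(n\log n)$. The same holds if \mariposa{} is also forbidden.
\end{theorem}

For the other, neither of the known bounds is tight. Here $\alpha$ is the inverse Ackermann function, whose definition we recall in Section \ref{sec:alpha}.

\begin{theorem}
  \label{thm:alpha}
  We have $\ex(n,\{\bat,\nested,\david\})=\Theta(n\alpha(n))$. The same holds if \mariposa{} is also forbidden.
\end{theorem}

Together with \cite{ADMOS}, these results settle Problem \ref{prb:main} in all 248 cases which are not equivalent to tripod packing. The lower bound in Theorem \ref{thm:alpha} uses the long Davenport--Schinzel sequences of Hart and Sharir \cite{HarSha}. The upper bound adapts the multilevel charging method from Tarjan's analysis of path compression \cite{Tarjan}, and we prove it in full.

\section{Analysis}

Number the vertices $0,\ldots,n-1$ in cyclic order, and write each triangle as a triple $(a,b,c)$ with $a<b<c$. Its three coordinates are its \emph{left end}, \emph{middle} and \emph{right end}. Reversing the numbering preserves every configuration and exchanges the two ends. We will use the following translations of the definitions without further comment.

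\begin{observation}
  Let $(a,b,c)$ and $(a',b',c')$ be distinct triangles.
  \begin{description}
    \item[(i)] If they agree in two coordinates, they form a \taco.
    \item[(ii)] If $b=b'$ and $a<a'$, they are \crossing{} when $c<c'$, and \nested{} when $c>c'$.
    \item[(iii)] If $a=a'$, they form a \bat{} when $b<c<b'<c'$, are \nested{} when $b<b'<c'<c$, and are \crossing{} when $b<b'<c<c'$. The case $c=c'$ is symmetric.
    \item[(iv)] If $a<a'$, they form a \david{} if and only if $a<a'<b<b'<c<c'$.
  \end{description}
\end{observation}

\subsection{Reduction to structured families}

Our first task is to restrict the ways in which triangles can share vertices, at the cost of a constant factor.

\begin{definition}
  A family of triangles is \textbf{tripartite} if no vertex is used in two different coordinates. A coordinate is an \textbf{apex coordinate} of a tripartite family if any two members which agree in it have no other common vertex. A tripartite family is \textbf{simple} if no two members share an edge, so that all three coordinates are apex coordinates.
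\end{definition}

Every family $H$ has a tripartite subfamily of size at least $|H|/27$, by the standard argument of assigning a random coordinate to each vertex. Say that a coordinate of a member $T$ is \emph{movable} in a family if the family contains both a triangle obtained from $T$ by increasing only that coordinate, and one obtained by decreasing only that coordinate.

\begin{lemma}
  \label{lem:apex}
  If $H$ avoids at least one of \taco, \nested{} and \crossing, then it has a tripartite subfamily $G$ with an apex coordinate and with $|G|\ge |H|/324$. The members of $G$ whose apex is not movable in $G$ split into two simple families.
\end{lemma}

\begin{proof}
  Pass to a tripartite subfamily of size at least $|H|/27$. Suppose that some member has two movable coordinates. Then there is a \taco. Let $w$ be the vertex in the third coordinate, and let $x,y$ be the other two vertices, in cyclic order from $w$. Move $y$ forward to get one triangle. Moving $x$ backward instead gives a second triangle, and these two are \crossing. Moving $x$ forward makes them \nested. Thus all three configurations occur, which is a contradiction.

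  So we may choose two immovable coordinates for each member. Each of these takes either the largest or the smallest value available when the other two coordinates are fixed. Recording the chosen coordinates and the two alternatives partitions the family into $3\cdot2\cdot2$ classes. Two members of one class cannot differ in just one chosen coordinate, so the unchosen coordinate is an apex coordinate. Let $G$ be the largest class. For the last statement, split the members in question according to whether the apex takes its largest available value in $G$. If it does not, then it takes the smallest.
\end{proof}

Call a tripartite family \emph{regular} if it avoids \nested{} and the middle is an apex coordinate. This property passes to subfamilies and survives reversal of the numbering.

\begin{lemma}
  \label{lem:regular}
  Suppose that $H$ avoids \nested, at least one of \crossing{} and \david, and at least one of \bat{} and \ears. Then it has a regular subfamily $F$ with $|H|\le 324(2|F|+n)$.
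\end{lemma}

\begin{proof}
  Take $G$ from Lemma \ref{lem:apex}. If its apex coordinate is the middle, let $F=G$. Otherwise we may assume that it is the left end. Suppose that $T=(a,b,c)$ and $T'=(a,b',c')$ in $G$ both have movable apex, where $b<b'$. They share only $a$ and are not \nested, which leaves two cases. If $b<b'<c<c'$, they are \crossing, and decreasing the apex of $T$ produces a \david. If $b<c<b'<c'$, they form a \bat, and decreasing the apex of $T'$ produces \ears. Both cases contradict the hypothesis. Hence at most $n$ members of $G$ have movable apex, and we may take $F$ to be the larger of the two simple families.
\end{proof}

In a regular family, the triangles with a given middle form a \emph{chain}, along which both ends strictly increase. We write $T^-=(a^-,b,c^-)$ and $T^+=(a^+,b,c^+)$ for the predecessor and successor of $T=(a,b,c)$ in its chain, when they exist. The next lemma describes how the chains interact with a common left end.

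\begin{lemma}
  \label{lem:gaps}
  Let $F$ be regular and avoid \david, and let $T_1=(a,b_1,c_1)$ and $T_2=(a,b_2,c_2)$ be members with $b_1<b_2$.
  \begin{description}
    \item[(i)] If $T_1$ has a predecessor, then $c_1^-<b_2$.
    \item[(ii)] If $F$ avoids \bat, then $b_2<c_1$. If in addition $T_2$ has a successor, then $b_1<a_2^+$.
  \end{description}
\end{lemma}

\begin{proof}
  Equality is impossible in each claim, because $F$ is tripartite. Also $c_1\le c_2$, as otherwise the two triangles are \nested. If (i) fails, then
  \[ a_1^-<a<b_1<b_2<c_1^-<c_2, \]
  so $T_1^-$ and $T_2$ form a \david. In (ii), the inequality $c_1<b_2$ would give a \bat. If $a_2^+<b_1$, then
  \[ a<a_2^+<b_1<b_2<c_1<c_2^+, \]
  so $T_1$ and $T_2^+$ form a \david.
\end{proof}

\subsection{Linear bounds}

The three sets in \eqref{eq:list} which involve \swords{} can be treated together. We begin with simple families.

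\begin{lemma}
  \label{lem:swords-simple}
  A simple family which avoids \swords{} has at most $5n$ members.
\end{lemma}

\begin{proof}
  Call $T=(a,b,c)$ \emph{good} if at least two members with middle $b$, and at least two members with right end $c$, have left end smaller than $a$. All but at most $4n$ members are good. Let $T$ be good, and let $T'=(a,b',c')$ be another member with the same left end. We rule out two possibilities.

  First suppose that $b'<b<c'$. Of the two members with middle $b$ and left end below $a$, at least one has right end different from $c'$, and so shares no vertex with $T'$. It has a vertex outside $[a,c']$ and one in $(b',c')$, but none in $(a,b')$. This gives \swords.

  Next suppose that $c<b'$. In the same way, some member with right end $c$ and left end below $a$ shares no vertex with $T'$. It has a vertex outside $[a,c']$ and one in $(a,b')$, but none in $(b',c')$. This also gives \swords.

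  Now suppose that $T$ and $T'$ are both good, with $b<b'$. Excluding the second possibility gives $b<b'<c$, which is the first possibility with the two triangles exchanged. Therefore each vertex is the left end of at most one good member.
\end{proof}

\begin{lemma}
  \label{lem:swords-movable}
  In a tripartite family which has an apex coordinate and avoids \swords, at most $n$ members have movable apex.
\end{lemma}

\begin{proof}
  Suppose that $T$ and $T'$ have the same apex $w$, and that it is movable in both. Move the apex of $T$ to $w_1<w$ and to $w_2>w$, obtaining members $T_1$ and $T_2$. Neither shares a vertex with $T'$. Name the other vertices of $T$ so that $u,v,w_1,w,w_2$ are in cyclic order, and let $e$ be the pair of other vertices of $T'$. We use interval notation for open arcs in this cyclic order.

  Since $T_2$ and $T'$ form \ears{} or a \david, either $e\subset(v,w_2)$, or $e$ meets both $(u,v)$ and $(w_2,u)$. Comparing with $T_1$, either $e\subset(w_1,u)$, or $e$ meets both $(u,v)$ and $(v,w_1)$. The only compatible choice is $e\subset(w_1,w_2)$.

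  This arc is an interval of integers containing neither $u$ nor $v$. Corresponding vertices of $T$ and $T'$ lie on the same side of $w$ in the linear order, so each vertex in $e$ is strictly closer to $w$ than its counterpart in $T$. Exchanging $T$ and $T'$ gives the opposite conclusion, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
  Let $H$ avoid $X$. If $X$ contains \swords{} and one of \taco, \nested{} and \crossing, then Lemmas \ref{lem:apex}, \ref{lem:swords-simple} and \ref{lem:swords-movable} give $|H|\le 324\cdot 11n$.

  The set $\{\taco,\nested,\crossing\}$ is immediate: no two members have the same middle, so $|H|\le n-2$. For $\{\nested,\crossing,\ears\}$, take $F$ from Lemma \ref{lem:regular}. Each of its chains has just one member, so $|F|\le n$.

  For $\{\nested,\ears,\david\}$, again take $F$ from Lemma \ref{lem:regular}. As there are no \ears, the intervals $[a,c]$ of its members pairwise intersect, and so they all contain some point $p$. Consider the members with middle at most $p$. If two of them have the same left end and middles $b_1<b_2$, then the first has no predecessor, since otherwise Lemma \ref{lem:gaps}(i) would give $c_1^-<b_2\le p$. Thus each member under consideration either begins a chain, or has the largest middle not exceeding $p$ for its left end. There are at most $2n$ of these. By symmetry, $|F|\le4n$.

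  For $\{\taco,\bat,\nested,\david\}$, pass to a tripartite subfamily of size at least $|H|/27$. In it, any two triangles with a common vertex are \crossing. Suppose that it contains $(a,b,c)$, $(a,b_1,c_1)$ and $(a_2,b_2,c)$, with $b_2<b<b_1$. Then $a_2<a<b_2<b_1<c<c_1$, so the last two form a \david. Hence every member has the largest middle for its left end or the smallest middle for its right end, and $|H|\le 27\cdot2n$.
\end{proof}

\subsection{Dyadic intervals and the logarithmic case}

Let $h=\lceil\log_2n\rceil$ and $N=2^h$. A \emph{dyadic interval} is a subset of $\{0,\ldots,N-1\}$ of the form $\{i2^j,\ldots,(i+1)2^j-1\}$. Let $d(x,y)=j$ when the smallest dyadic interval containing $x$ and $y$ has length $2^j$. If $x<y$, then $x$ lies in the left half of this interval and $y$ in the right half. It follows that for $x<y<z$,
\begin{equation}
  \label{eq:ultra}
  d(x,z)=\max\{d(x,y),d(y,z)\}\qquad\text{and}\qquad d(x,y)\ne d(y,z).
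\end{equation}

Say that $(a,b,c)$ \emph{leans left} if $d(a,b)<d(b,c)$. The reflection $x\mapsto N-1-x$ preserves $d$ and every configuration. So, at the cost of a factor of $2$, it is enough to bound regular families which use at most $n$ of these $N$ vertices and in which every member leans left. In such a family, each member with a predecessor satisfies
\begin{equation}
  \label{eq:lean}
  d(a,b)\le d(a^-,b)<d(b,c^-)=d(a,c^-).
\end{equation}

The matching lower bound for Theorem \ref{thm:log} has the same dyadic structure.

\begin{construction}
  \label{cons:log}
  Take the vertices $1,\ldots,2^{m+1}-1$. For each even vertex $b$, let $2^s$ be the largest power of two dividing $b$, and let $I_b=(b-2^s,b+2^s)$. Include the triangle $(a,b,a+2^s)$ for every odd $a$ with $b-2^s<a<b$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:log}]
  For each $1\le s\le m$, Construction \ref{cons:log} has $2^{m-s}$ middles with $2^{s-1}$ triangles each. This is $m2^{m-1}$ triangles in total. Two triangles with the same middle are \crossing. Let $T$ and $T'$ have different middles $b$ and $b'$. If $I_b$ and $I_{b'}$ are disjoint, they form \ears. Otherwise, we may assume that $I_{b'}$ lies within $I_b$, on one side of $b$. Then $I_{b'}$ contains all of $T'$ and at most one vertex of $T$, so there is no \david{} and no shared edge. A shared vertex must be odd, so it is an end of $T'$. In that case the other two vertices of $T$ lie outside $I_{b'}$, and the pair is a \bat. Choosing the largest $m$ with $2^{m+1}-1\le n$ proves the lower bound.

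  For the upper bound, a tripartite family which avoids \taco{} and \nested{} is regular. So it suffices to bound a regular family $F$ which avoids \david{} and whose members lean left. Suppose that two members have left end $a$ and middles $b_1<b_2$, and that the first has a predecessor. By \eqref{eq:lean} and Lemma \ref{lem:gaps}(i),
  \[ d(a,b_1)<d(a,c_1^-)\le d(a,b_2). \]
  Hence at most $h$ members with left end $a$ have a predecessor. There are at most $n$ chains, so $|F|\le n(h+1)$. This recovers the upper bound of \cite{ADMOS}.
\end{proof}

\subsection{Davenport--Schinzel sequences and inverse Ackermann}
\label{sec:alpha}

Define sets of integers $L_0\supset L_1\supset\cdots$ as follows. Let $L_0=\{1,2,3,\ldots\}$ and $L_1=\{2,4,8,\ldots\}$. For $k\ge1$, the first element of $L_{k+1}$ is the second element of $L_k$, and the element which follows $x$ in $L_{k+1}$ is the $x$-th element of $L_k$. These are the rows of Ackermann's function, and $\alpha(n)$ is the least $k\ge1$ with $\min L_k>\log_2n$. The other usual definitions change $\alpha$ by a bounded amount.

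A \emph{Davenport--Schinzel sequence of order three} is a sequence in which adjacent entries differ, and which has no subsequence $xyxyx$ with $x\ne y$. Hart and Sharir \cite{HarSha} proved that the longest such sequence on $m$ symbols has length $\Theta(m\alpha(m))$.

\begin{construction}
  \label{cons:alpha}
  In a Davenport--Schinzel sequence of order three, call an entry \textbf{terminal} if it is the first or last occurrence of its symbol. Call a maximal run of non-terminal entries a \textbf{block}. Create one vertex for each terminal entry and one for each block, in the order of the sequence. For each non-terminal entry, form a triangle from the first occurrence of its symbol, its block, and the last occurrence of its symbol.
\end{construction}

\begin{lemma}
  \label{lem:DS}
  From a sequence of length $\ell$ on $m$ symbols, Construction \ref{cons:alpha} produces at least $\ell-2m$ triangles on at most $4m$ vertices. They avoid \mariposa, \bat, \nested{} and \david.
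\end{lemma}

\begin{proof}
  There are at most $2m$ terminal entries, and each block is followed by one, so there are at most $4m$ vertices. To count the triangles, we check that no block repeats a symbol. Otherwise, take a closest pair of equal entries $x$ in a block, and an entry $y\ne x$ between them. This is the only occurrence of $y$ between them, and it is not terminal. We obtain the forbidden subsequence $yxyxy$.

  Two triangles from the same symbol have the same ends, and form a \taco. Triangles from different symbols $x$ and $y$ can share only their middle, and so form neither a \mariposa{} nor a \bat. If they are \nested, with the ends for $x$ on the outside, then the four ends and the occurrence of $x$ in the common block give $xyxyx$. A \david{} would give an alternation of length six.
\end{proof}

For the upper bound we need only one property of the sets $L_k$.

\begin{observation}
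  \label{obs:ack}
  Let $1\le j<r$. If $(j,r]$ contains no element of $L_{k+1}$, then at most $2j$ elements of $L_k$ are less than or equal to $r$.
\end{observation}

Indeed, for $k=0$, the interval $(j,2j]$ meets $L_1$, and so $r<2j$. For $k\ge1$, the first element of $L_{k+1}$ above $j$ exceeds $r$. It is the $x$-th element of $L_k$, where either $x=2$ or $x\le j$.

\begin{lemma}
  \label{lem:alpha}
  Let $F$ be a regular family using at most $n$ of the vertices $0,\ldots,N-1$. If $F$ avoids \bat{} and \david, and all of its members lean left, then $|F|=O(n\alpha(n))$.
\end{lemma}

\begin{proof}
  We will discard a few triangles at each vertex, and label the rest so that two triangles with the same label would force a \david.

  Call a member \emph{inner} if it has both a predecessor and a successor. At most $2n$ members are not inner. For an inner triangle $T=(a,b,c)$, put
  \[
    j=d(a,a^+),\qquad \lambda=d(a,b),\qquad r=d(a,c^-)=d(b,c^-),\qquad s=d(a,c)=d(b,c).
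  \]
  By \eqref{eq:ultra} and \eqref{eq:lean}, we have $1\le j\le\lambda<r\le s\le h$. The \emph{level} of $T$ is the largest $k$ such that $L_k$ meets $(j,r]$. It lies between $0$ and $\alpha(n)$, so there are at most $K=\alpha(n)+1$ levels.

  We also divide the inner triangles into three types. Type A has $d(a^+,b)=\lambda$, type B has $d(a^+,b)<\lambda<d(a^-,b)$, and type C has $d(a^+,b)<\lambda=d(a^-,b)$. The predecessor of a triangle of type C either has type A or begins a chain. Consequently, if $M$ is the number of triangles of types A and B, then
  \begin{equation}
    \label{eq:total}
    |F|\le 2M+3n.
  \end{equation}
  Throughout the discarding below, predecessors, successors, levels and types refer to the original family $F$.

  First, for each left end and each level, discard the three inner triangles with the largest middles, or all of them if there are fewer than three. This removes at most $3nK$ triangles. We claim that every surviving inner triangle of level $k$ satisfies
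  \begin{equation}
    \label{eq:right}
    L_k\cap(r,s]\ne\emptyset.
  \end{equation}
  Call this triangle $T_1$. There are inner triangles $T_2,T_3,T_4$ of level $k$ with the same left end $a$ and with $b_1<b_2<b_3<b_4$. Lemma \ref{lem:gaps} gives
  \[ c_1^-<b_2<a_3^+\qquad\text{and}\qquad c_3^-<b_4<c_1. \]
  Since $d(a,x)$ is nondecreasing for $x>a$, we get $(j_3,r_3]\subseteq(r_1,s_1]$. The first of these intervals meets $L_k$, which proves \eqref{eq:right}.

  Second, for each chain and each level, discard the earliest surviving inner triangle. This removes at most $nK$ more. Every inner triangle of level $k$ which still survives satisfies
  \begin{equation}
    \label{eq:left}
    L_k\cap(\lambda,r]\ne\emptyset.
  \end{equation}
  To see this, let $T_0$ be the earlier triangle of level $k$ which was just discarded from its chain. Then $a_0<a$ and $c_0\le c^-$, so $\lambda\le\lambda_0<r_0$ and $s_0\le r$. Thus $(\lambda,r]$ contains $(r_0,s_0]$, which meets $L_k$ by \eqref{eq:right}.

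  Now label each survivor of type A or B by four pieces of data: its type, its level $k$, the smallest dyadic interval $D$ containing $a$ and $a^+$, and the largest element $t$ of $L_k$ with $t\le r$. Let $t'$ be the element after $t$ in $L_k$. By \eqref{eq:right} and \eqref{eq:left},
  \[ j\le\lambda<t\le r<t'\le s. \]
  Let $E$ and $E'$ be the dyadic intervals containing $D$ which have lengths $2^{t-1}$ and $2^{t'-1}$. They are determined by the label, and the inequalities above say that
  \begin{equation}
    \label{eq:place}
    b\le\max E<c^-\le\max E'<c.
  \end{equation}

  Suppose that distinct triangles $T_1$ and $T_2$ have the same label. If they lie in one chain, with $T_1$ first, then $c_1\le c_2^-$, contrary to \eqref{eq:place}. We may therefore assume that $b_1<b_2$, and then \eqref{eq:place} gives
  \[ b_1<b_2<c_1^-<c_2. \]

  For type A, \eqref{eq:ultra} gives $j<\lambda$, so $b_1$ lies to the right of $D$. The vertex $a_1$ is in the left half of $D$, and $a_2^+$ is in the right half. Hence
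  \[ a_1^-<a_2^+<b_1<b_2<c_1^-<c_2^+, \]
  and $T_1^-$ and $T_2^+$ form a \david.

  For type B, \eqref{eq:ultra} gives $j=\lambda$, so $D$ is also the smallest dyadic interval containing $a_1$ and $b_1$. Thus $b_1$ is in the right half of $D$. The vertex $a_2$ is in the left half, and $a_1^-$ lies to the left of $D$ because $d(a_1^-,b_1)>\lambda_1$. Hence
  \[ a_1^-<a_2<b_1<b_2<c_1^-<c_2, \]
  and $T_1^-$ and $T_2$ form a \david. So all labels are distinct.

  It remains to count the labels. There are $N/2^j$ choices for an interval $D$ of length $2^j$. By the definition of level and Observation \ref{obs:ack}, the number $t$ is then one of the first $2j$ elements of $L_k$. The number of labels is therefore at most
  \[ 2K\sum_{j\ge1}2j\cdot\frac{N}{2^j}=8NK. \]
  Adding back the discarded triangles gives $M\le(4n+8N)K\le20nK$, and \eqref{eq:total} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
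  For the lower bound, apply Lemma \ref{lem:DS} to a longest Davenport--Schinzel sequence of order three on $\lfloor n/4\rfloor$ symbols. For the upper bound, let $H$ avoid \bat, \nested{} and \david, and take $F$ from Lemma \ref{lem:regular}. After a reflection if necessary, at least half of the members of $F$ lean left. They form a regular family to which Lemma \ref{lem:alpha} applies, so $|H|=O(n\alpha(n))$.
\end{proof}

\medskip

\noindent\textbf{Remark.} Construction \ref{cons:log} contains many copies of \bat, and Construction \ref{cons:alpha} contains many copies of \taco. This is unavoidable, since by Theorem \ref{thm:linear}, forbidding both of them along with \nested{} and \david{} forces a linear bound.

\section{Concluding remarks}

Outside the eight tripod cases, the orders of magnitude in Problem \ref{prb:main} are exactly
\[ 1,\quad n,\quad n\alpha(n),\quad n\log n,\quad n^2,\quad n^3. \]
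We prove no new bound for the tripod cases, in which $X$ consists of \taco, \nested, and any subset of $\{\mariposa,\bat,\ears\}$. Their order of magnitude is now the only part of Problem \ref{prb:main} which remains to be found.

Our reductions lose large constant factors, and it would be interesting to know the leading constants, particularly in Theorem \ref{thm:log}. One can also pose the same problem for pairs of inscribed $r$-gons. Since triangles already encode Davenport--Schinzel sequences of order three, it is natural to ask whether larger polygons produce the growth rates of the sequences of higher order.

\end{document}
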